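\documentclass[aps,prd,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\sB{{\sf B}}\def\sT{{\sf T}}\def\sA{{\sf A}}\def\sK{{\sf K}}
\def\sJ{{\sf J}}\def\sO{{\sf O}}\def\sS{{\sf S}}

\begin{document}

\title{Exact general-relativistic perturbation equations for rotating elastic astronomical bodies expanded in terms of generalized spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Xu, Wu and Soffel expanded the first post-Newtonian perturbation equations of a spherical, non-rotating elastic body in Generalized Spherical Harmonics and left the rotating case open. In this paper the expansion is carried out for a rigidly rotating, flattened, layered body with anisotropic prestress. No approximation is made in $1/c$, in the angular velocity or in the ellipticity. The result is a system of radial ordinary differential equations with junction and radiation conditions. We use a gauge that involves the displacement field, and prove for bodies without ergoregion that it admits no spurious undamped or growing solutions; only perturbations that are static in the inertial or the corotating frame are left aside. We also prove that, when the system is cut off at harmonic degree $L$, forced responses and mode frequencies converge faster than any power of $1/L$, and exponentially for piecewise analytic bodies. Isotropic bodies may contain anelastic layers and viscous fluid cores.
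\end{abstract}

\maketitle

\section{Introduction}

A first post-Newtonian (PN) theory of elastic astronomical bodies was developed in Refs.~\cite{xu01,xu03} from the Carter--Quintana formalism \cite{carter}, mainly for global geodynamics. Xu, Wu and Soffel \cite{xu05} expanded it in Generalized Spherical Harmonics (GSH) and obtained fourteen ordinary differential equations (ODE). Their ground state is spherical and does not rotate, so it cannot describe nutation. They named the rotating ground state, with its junction conditions, as the next problem. In Newtonian theory that problem leads to the infinite coupled system of Smith and Wahr \cite{smith}, which is truncated in practice.

Other work has removed the restrictions separately. Non-rotating elastic stars have been treated in exact general relativity \cite{static}, most recently with background shear by Le et al.\ \cite{le}. Rotating crusts have been treated for slow rotation and a frozen metric \cite{vav}. For rapidly rotating perfect fluids there are numerical time evolutions in the de Donder gauge \cite{kk} and in a damped gauge \cite{kr}, and Gao and Shibata \cite{gs} have computed quasinormal modes from the second-order action. We are not aware of a treatment of a rapidly rotating elastic body with a dynamical metric. Nor do we know a proof, for a rotating relativistic body, that a truncated harmonic expansion converges to a solution of the linearized Einstein equations.

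Here we shall supply both. Two difficulties have to be met. Gauge-fixed equations can have solutions that are pure gauge or violate the gauge condition. We exclude them by adding a multiple of the displacement to the de Donder condition, after the model of 't~Hooft's gauge for broken symmetries \cite{thooft}. The residual gauge freedom then obeys a scalar and a Maxwell equation, both of positive energy. Secondly, the gravitational action is indefinite, so truncation need not converge. We expand tetrad components, for which the indefinite signs commute with the truncation. The analytic tools are known ones: complex scaling \cite{scaling}, Galerkin theory for weakly $T$-coercive operators \cite{halla} and Kato's energy method \cite{kato}.

In Sec.~II we derive the perturbation equations and fix the gauge. Section~III recalls the GSH. The ODE and the main theorem are presented in Sec.~IV, and the theorem is proved in Sec.~V. Section~VI contains the conclusion. We use $G=c=1$, signature $(-+++)$ and the curvature convention of Misner, Thorne and Wheeler. Indices $a,\dots,e$ refer to space-time and $i,j$ to Cartesian space coordinates.

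\section{Perturbed field equation and Euler equation}

\subsection{Ground state}

Let $u^a$ be the four-velocity and $q_{ab}=g_{ab}+u_au_b$. The energy $\mathcal E$ per unit volume of material coordinates is a function of the particle label and of $q$. Its expansion defines the density, the pressure tensor and the elastic tensor:
\begin{equation}\label{energy}
\frac{\mathcal E(q+\delta q)}{\sqrt{\det q}}=\rho-\tfrac12P^{ab}\delta q_{ab}+\tfrac18\Xi^{abcd}\delta q_{ab}\delta q_{cd}+\cdots .
\end{equation}
Both $P$ and $\Xi$ are orthogonal to $u$. We put $T^{ab}=\rho u^au^b+P^{ab}$ and $\Lambda^{abcd}=\Xi^{abcd}-P^{ac}q^{bd}$.

As in Refs.~\cite{xu03,xu05}, the ground state is given; for an existence theorem with weak gravity and slow rotation see Ref.~\cite{abs}. It is a solution of Einstein's equations on $\mathbb R\times\mathbb R^3$ with the following properties.

(A1) The metric and $\rho,P,\Xi$ are invariant under $\partial_t$ and $\partial_\phi$. The slices $t={\rm const}$ are spacelike and $\partial_t$ is timelike. The finitely many layers of the body are bounded by coordinate spheres, the last of which is the surface $r=r_*$. All fields are smooth up to the boundary in each layer and in the exterior, and $g_{ab}$ is $C^1$.

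(A2) For $r\ge R_0>r_*$ the metric is real analytic in $1/r\in[0,1/R_0]$ and $x^i/r$. It is Minkowskian at $1/r=0$, and $g_{ti}=O(r^{-2})$.

(A3) The rotation is rigid: $k\equiv\partial_t+\Omega\partial_\phi=Nu$ in the body. On vectors orthogonal to $u$, the tensor $\rho q+P$ is positive definite, and sound is not faster than light:
\begin{equation}\label{causal}
\Lambda^{abcd}n_av_bn_cv_d\le(q^{ac}n_an_c)(\rho q^{bd}+P^{bd})v_bv_d .
\end{equation}
Moreover, for all vector fields $s^i$ on the body,
\begin{equation}\label{garding}
\int\Lambda(\partial s,\partial s)\sqrt{-g}\,d^3x\ge c\int|\partial s|^2d^3x-C\int|s|^2d^3x .
\end{equation}
Here $\Lambda(\partial s,\partial s)=\Lambda^a{}_b{}^c{}_d\,\partial_as^b\partial_cs^d$, evaluated in corotating coordinates with $s^t=0$ and $\partial_ts=0$. From now on $c$ and $C$ denote positive constants.

The spheres in (A1) do not limit the flattening, which is carried by the metric (compare Ref.~\cite{relabel}). Assumption (A2) expresses the convergence of the stationary multipole expansion \cite{beig}.

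Inequality (\ref{garding}) is the usual ellipticity condition for a solid with a free surface. It holds for the material of Ref.~\cite{xu05}, which has $P^{ab}=pq^{ab}$ and
\begin{equation}\label{iso}
\Xi^{abcd}=(\kappa-\tfrac23\mu-p)q^{ab}q^{cd}+(\mu+p)(q^{ac}q^{bd}+q^{ad}q^{bc}),
\end{equation}
whenever the moduli $\kappa$ and $\mu$ are positive. Indeed, let $e_{ij}=q_{l(i}\partial_{j)}s^l$ have trace $\Theta$ and trace-free part $\hat e$. Then
\begin{equation}\label{isoL}
\Lambda(\partial s,\partial s)=\kappa\Theta^2+2\mu|\hat e|^2+p\,(\partial_is^j\partial_js^i-\partial_is^i\partial_js^j).
\end{equation}
The pressure is Lipschitz and vanishes at $r_*$, so the last term is of lower order after one integration by parts. Korn's inequality then gives (\ref{garding}), however large $p/\mu$ may be.

\subsection{Second variation of the action}

We follow the Lagrangian method of Refs.~\cite{carter,fs}. The perturbed metric is $g_{ab}+h_{ab}$, and the particle at $x$ is moved to $\exp_xs$. A displacement along the flow lines changes nothing, so we take $s^t=0$. Put $\Delta_{ab}=h_{ab}+2\nabla_{(a}s_{b)}$. To second order, the perturbed metric pulled back to the unperturbed world tube is
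\[
g_{ab}+\Delta_{ab}+s^c\nabla_ch_{ab}+2h_{c(a}\nabla_{b)}s^c+\nabla_as^c\nabla_bs_c-R_{acbd}s^cs^d .
\]
The last two terms come from the length of a Jacobi field.

The matter action is minus the integral of $\mathcal E$ over proper time and particle labels. Let an index $u$ denote contraction with $u^a$. A change $\Delta$ of the metric multiplies proper time by $(1-\Delta_{uu})^{1/2}$, and changes $q$ by the projection of $\Delta_{ab}+\Delta_{au}\Delta_{bu}+\cdots$. With Eq.~(\ref{energy}) the second-order Lagrangian is therefore
\begin{align}
\mathcal L_m&=\tfrac14\Sigma^{ab}\Delta_{ab}+\tfrac12T^{ab}\left(s^c\nabla_ch_{ab}+2h_{cb}\nabla_as^c+\nabla_as^c\nabla_bs_c-R_{acbd}s^cs^d\right),\label{Lm}\\
\Sigma^{ab}&=-\tfrac12\Xi^{abcd}\Delta_{cd}+\tfrac12(\rho\Delta_{uu}-P^{cd}\Delta_{cd})u^au^b-\tfrac12\Delta_{uu}P^{ab}+2u^{(a}P^{b)c}\Delta_{cu}.
\end{align}
With $\bar h_{ab}=h_{ab}-\frac12hg_{ab}$, the Hilbert action gives, up to a divergence \cite{percacci},
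\begin{align}
16\pi\mathcal L_g&=-\tfrac14\nabla_ch_{ab}\nabla^c\bar h^{ab}+\tfrac12\nabla^b\bar h_{ab}\nabla_c\bar h^{ac}+\tfrac12\mathcal U^{ab}h_{ab},\label{Lg}\\
\mathcal U^{ab}&=R^{acbd}h_{cd}+R^{c(a}h^{b)}{}_c-\tfrac12hR^{ab}-\tfrac12g^{ab}R^{cd}h_{cd}-\tfrac12R\bar h^{ab}.
\end{align}

Let $\Psi=(h,s)$ have time dependence $e^{-i\omega t}$ and azimuthal order $m$. Its frequency in the corotating frame is $\sigma=\omega-m\Omega$. Primed fields have $(-\omega,-m)$. Let $B_0(\Psi',\Psi)$ be the bilinear form belonging to $2\int(\mathcal L_g+\mathcal L_m)\sqrt{-g}\,d^3x$. The linearized Einstein and Euler equations, with their junction conditions, are
\begin{equation}\label{einstein}
B_0(\Psi',\Psi)+J(\Psi')=0\quad\text{for all }\Psi' .
\end{equation}
Here $J(\Psi')=\frac12\int\tau^{ab}h'_{ab}\sqrt{-g}\,d^3x$ describes the tide-raising matter. We take $\tau^{ab}$ square integrable, conserved and supported in $r<R_0$; the radius $R_0$ may be enlarged at will.

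A vector field $\zeta$ generates the pure gauge field $\mathcal G\zeta=(2\nabla_{(a}\zeta_{b)},\,-\zeta+\zeta^tk)$. The action is covariant and the ground state is a stationary point of it. Hence
\begin{equation}\label{noether}
B_0(\mathcal G\zeta',\Psi)=B_0(\Psi',\mathcal G\zeta)=0,\qquad J(\mathcal G\zeta')=0 .
\end{equation}

\subsection{Choice of gauge}

Suppose $\sigma\ne0$. Adding $\lambda k$ to $s$ changes $\Delta_{uu}$ by $2i\sigma\lambda$. Thus
\begin{equation}\label{xi}
\xi^a=s^a+\frac{i\Delta_{uu}}{2\sigma}k^a,\qquad
\Delta_{uu}=h_{uu}-\frac{2i\sigma}{N}u_as^a-2s^a\partial_a\ln N ,
\end{equation}
is the displacement that preserves the proper time of every particle. It contains no derivative of $\Psi$. For $\Psi=\mathcal G\zeta$ one has $\Delta_{uu}=2i\sigma\zeta^t$, and so $\xi=-\zeta$. Our gauge condition is
\begin{equation}\label{gauge}
\mathcal C_a\equiv\nabla^b\bar h_{ab}+w_a=0,\qquad w_a=2R_{ab}\xi^b .
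\end{equation}
Outside the body $w_a=0$.

Let $\Box_0,\Box_1,\Box_2$ be the Hodge operator $-(d\delta+\delta d)$ on functions, one-forms and two-forms. The de Donder term alone gives $\nabla^b\nabla_b\zeta_a+R_{ab}\zeta^b$ on a pure gauge field. The term $w_a$ reverses the sign of the Ricci tensor:
\begin{equation}\label{hodge}
\mathcal C_a[\mathcal G\zeta]=\nabla^b\nabla_b\zeta_a-R_{ab}\zeta^b=(\Box_1\zeta)_a .
\end{equation}

We now replace $B_0$ in Eq.~(\ref{einstein}) by $B=B_0-\frac1{16\pi}\int\mathcal C'_a\mathcal C^a\sqrt{-g}\,d^3x$. From Eqs.~(\ref{Lm}) and (\ref{Lg}),
\begin{equation}\label{B}
B=\int\Big[\mathcal P^{cab}\nabla_ch'_{ab}+\mathcal S^{ab}h'_{ab}+\mathcal T^a{}_b\nabla_as'^b+\mathcal F_bs'^b-\frac{\mathcal C^aw'_a}{16\pi}\Big]\sqrt{-g}\,d^3x ,
\end{equation}
where $w'$ is formed with $-\sigma$, and
\begin{align}
\mathcal P^{cab}&=-\frac1{32\pi}\left(\nabla^c\bar h^{ab}+2g^{c(a}w^{b)}-g^{ab}w^c\right)+\tfrac12T^{ab}s^c,\label{P}\\
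\mathcal S^{ab}&=\frac{\mathcal U^{ab}}{16\pi}+\tfrac12\Sigma^{ab}+T^{c(a}\nabla_cs^{b)},\\
\mathcal T^a{}_b&=\Sigma^a{}_b+T^{ac}(h_{cb}+\nabla_cs_b),\\
\mathcal F_b&=\tfrac12T^{cd}\nabla_bh_{cd}-T^{cd}R_{cbde}s^e .\label{F}
\end{align}
All coefficients are bounded, even where the density jumps.

\section{Generalized spherical harmonics}

We refer $h_{ab}$ to an orthonormal tetrad. The vector $e_{\hat0}$ is the unit normal of the slices, and $e_{\hat\imath}$ is obtained from $\partial_i$ by the inverse square root of the matrix $g_{ij}$. The components $h_{\hat0\hat0}$, $h_{\hat0\hat\imath}$, $h_{\hat\imath\hat\jmath}$ and $s^i$ are then treated as a Euclidean scalar, vector, tensor and vector. Their components along the canonical basis
\[
{\bf e}_0={\bf e}_r,\qquad{\bf e}_\pm=\mp({\bf e}_\theta\pm i{\bf e}_\phi)/\sqrt2
\]
are thirteen functions $\Psi_A$. The weight $n_A$ of a component is the sum of its canonical indices. With the GSH $D^l_{mn}$ of Ref.~\cite{xu05} we expand
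\begin{equation}\label{expand}
\Psi_A=\sum_{l\ge|m|,|n_A|}\psi_{Al}(r)\sqrt{\frac{2l+1}{4\pi}}\,D^l_{mn_A}(\theta,\phi).
\end{equation}

Let a tensor have coefficients $M_l^{\alpha_1\cdots\alpha_\nu}$ of weight $n$. The tangential components of its Euclidean gradient have weight $n\pm1$ and coefficients \cite{phinney}
\begin{equation}\label{grad}
M_l^{\alpha_1\cdots\alpha_\nu|\pm}=-\frac1r\Big[\sqrt{\tfrac{(l\mp n)(l\pm n+1)}2}\,M_l^{\alpha_1\cdots\alpha_\nu}+\sum_{j=1}^\nu M_l^{\alpha_1\cdots(\alpha_j\pm1)\cdots\alpha_\nu}\Big].
\end{equation}
Terms with an index $\pm2$ are omitted. Let $\psi$ be the column of all $\psi_{Al}$, and let ${\bf G}(r)$ be the matrix that maps $\psi$ to the list of all $\psi_{Al}$ and $\psi_{Al|\pm}$. It is diagonal in $l$.

\section{Exact perturbation equations}

\subsection{Coupling coefficients}

Let $X_I$ run through $\Psi_A$, its two tangential derivatives and $\partial_r\Psi_A$, with weights $n_I$. Take $\Psi'=\Phi^*$, the complex conjugate of a spatial field of order $m$. By Eqs.~(\ref{B})--(\ref{F}),
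\[
B=\int dr\,\sin\theta\,d\theta\,d\phi\sum_{I,J}X_I[\Phi]^*\,c^{IJ}(r,\theta)\,X_J[\Psi],
\]
where the $c^{IJ}$ are algebraic in $\omega$ and in the ground-state quantities. Expand $c^{IJ}=\sum_jc^{IJ}_j(r)D^j_{0,n_I-n_J}$. The integral of three GSH gives the matrix elements
\begin{align}
c^{IJ}_{ll'}={}&(-1)^{m+n_I}\sqrt{(2l+1)(2l'+1)}\nonumber\\
&\times\sum_{j=|l-l'|}^{l+l'}
\begin{pmatrix}l&j&l'\\-n_I&n_I-n_J&n_J\end{pmatrix}
\begin{pmatrix}l&j&l'\\-m&0&m\end{pmatrix}c^{IJ}_j(r).\label{3j}
\end{align}
Split this matrix into blocks, with $r$ labelling the radial derivatives and $\parallel$ the other entries, and put
\begin{equation}
{\bf a}=c^{rr},\qquad{\bf b}=c^{r\parallel}{\bf G},\qquad\tilde{\bf b}={\bf G}^Tc^{\parallel r},\qquad{\bf c}={\bf G}^Tc^{\parallel\parallel}{\bf G}.
\end{equation}
If $\varphi$ is the column of coefficients of $\Phi$, and ${\bf j}$ that of the source, then
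\begin{equation}\label{radialform}
B+J=\int dr\Big[\frac{d\varphi^\dagger}{dr}\Big({\bf a}\frac{d\psi}{dr}+{\bf b}\psi\Big)+\varphi^\dagger\Big(\tilde{\bf b}\frac{d\psi}{dr}+{\bf c}\psi+{\bf j}\Big)\Big].
\end{equation}

\subsection{Field equations, stress-strain relation and Euler equation}

The matrix ${\bf a}$ does not mix $h$ and $s$. On $h$ it represents multiplication by $-r^2\sqrt{-g}\,g^{rr}/32\pi$, combined with the constant map $h_{\hat a\hat b}\mapsto\bar h^{\hat a\hat b}$. On $s$ it represents $-r^2\sqrt{-g}\,\Lambda^r{}_i{}^r{}_j$. This is negative definite, as one sees by inserting rapidly oscillating fields in (\ref{garding}). Therefore ${\bf a}$ is invertible, and so is its restriction to $l\le L$. With $\varpi={\bf a}\,d\psi/dr+{\bf b}\psi$, the vanishing of (\ref{radialform}) for all $\varphi$ gives
\begin{align}
\frac{d\psi}{dr}&={\bf a}^{-1}(\varpi-{\bf b}\psi),\label{ode1}\\
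\frac{d\varpi}{dr}&=\tilde{\bf b}{\bf a}^{-1}\varpi+({\bf c}-\tilde{\bf b}{\bf a}^{-1}{\bf b})\psi+{\bf j}.\label{ode2}
\end{align}
The rows belonging to $h$ are the field equations. The rows of Eq.~(\ref{ode1}) belonging to $s$ are the stress-strain relation, and those of Eq.~(\ref{ode2}) are the Euler equation. For real $\omega$ and $r$ the matrices ${\bf a},{\bf c}$ are Hermitian and $\tilde{\bf b}={\bf b}^\dagger$, so the system is Hamiltonian.

The entries of $\varpi$ are the GSH coefficients of $r^2\sqrt{-g}\,\mathcal P^{r\hat a\hat b}$ and $r^2\sqrt{-g}\,\mathcal T^r{}_i$. In the Newtonian limit $-\mathcal T^r{}_i$ is the incremental traction. For $h_{ab}=-2\phi_1^E\delta_{ab}$, Eq.~(\ref{P}) gives at leading order
\[
8\pi\,\delta_{ab}\mathcal P^{rab}=\partial_r\phi_1^E+4\pi\rho s^r ,
\]
whose coefficients are the functions $g^m_l$ of Ref.~\cite{xu05}. For a non-rotating spherical body only $j=0$ occurs in Eq.~(\ref{3j}), and the degrees decouple.

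\subsection{Junction and boundary conditions}

The boundary terms of Eq.~(\ref{radialform}) show that $\psi$ and $\varpi$ are continuous at every interface. At $r=r_*$ their $h$-parts are continuous and the $s$-part of $\varpi$ vanishes.

To select outgoing waves we integrate the exterior equations along a contour $z=re^{i\vartheta(r)}$. The function $\vartheta$ is $C^2$, monotone and piecewise polynomial in $\ln r$. It vanishes for $r\le R_1$, where $R_1>R_0$, and equals a constant $\vartheta_\infty\in(-\pi/2,\pi/2)$ for large $r$. We take $1/R_1$ and $\sup|r\,d\vartheta/dr|$ sufficiently small compared with $\cos\vartheta_\infty$. On the contour all coefficients are evaluated at $z$, and $dr$ becomes $dz$. The identities of Sec.~II remain true by analyticity. The wave $e^{i\omega z}$ decays for $\omega$ in
\[
\mathcal H=\{\omega:\ \Im(e^{i\vartheta_\infty}\omega)>0,\ \omega\ne m\Omega\}.
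\]
Every frequency other than $m\Omega$ and the ray $-i[0,\infty)$ lies in such a set. For $\Im\omega>0$ one may take $\vartheta=0$. The condition at the centre and at infinity is
\begin{equation}\label{norm}
\int_0^\infty\left(|d\psi/dr|^2+|{\bf G}\psi|^2\right)r^2dr<\infty .
\end{equation}

Condition (\ref{norm}) says that $\Psi$ lies in the Sobolev space $\mathcal V$ of fields with $h\in H^1(\mathbb R^3)$ and $s\in H^1(r<r_*)$. Define the operator $\sB(\omega)$ and the vector $\sJ$ by
\[
\langle\Phi,\sB\Psi\rangle_{\mathcal V}=B(\Phi^*,\Psi),\qquad\langle\Phi,\sJ\rangle_{\mathcal V}=J(\Phi^*).
\]
Test fields that have finitely many harmonics and vanish near $r=0$ are dense in $\mathcal V$. Hence Eqs.~(\ref{ode1}) and (\ref{ode2}), with these conditions, are equivalent to $\sB\Psi+\sJ=0$. An \emph{eigenfrequency} is a value of $\omega$ at which the source-free problem has a nonzero solution. The \emph{truncated system} is obtained by restricting ${\bf a},{\bf b},\tilde{\bf b},{\bf c},{\bf j}$ to $l\le L$ before inverting ${\bf a}$. It has at most 26 first-order equations per degree inside the body and 20 outside.

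\begin{theorem}
Assume (A1)--(A3), and fix $m$ and a contour.

(a) The eigenfrequencies are discrete in $\mathcal H$ and have finite multiplicity. At all other frequencies the system is uniquely solvable. Where two contours both apply, they give the same eigenfrequencies and the same solution in $r<R_0$.

(b) There is a discrete set $Z\subset\mathcal H$, contained in $\Im\omega<0$, with the following property. For $\omega\notin Z$, every solution of the system satisfies the gauge condition (\ref{gauge}) and the linearized Einstein and Euler equations (\ref{einstein}). Conversely, every solution of (\ref{einstein}) in $\mathcal V$ is related to exactly one solution of the system by a gauge vector in $H^2$.

(c) On a compact subset of $\mathcal H$ without eigenfrequencies, the truncated system is uniquely solvable for large $L$, and $\|\Psi_L-\Psi\|_{\mathcal V}\le\epsilon_L$. A small disc about an eigenfrequency of multiplicity $M$ contains, for large $L$, exactly $M$ truncated eigenfrequencies counted with multiplicity. They lie within $\epsilon_L$ of it, and their normalized eigenfunctions lie within $\epsilon_L$ of its eigenspace.

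Here $\epsilon_L=O(L^{-n})$ for every $n$ if the source is smooth under rotations. If the ground state is analytic in each closed layer and in the closed exterior, and the source is analytic under rotations, then $\epsilon_L=O(e^{-cL})$.
\end{theorem}

\section{Equivalence and convergence}

It is convenient to let $B$ act on fields of all azimuthal orders, with $\omega$ and $\sigma$ frozen. We put $\partial_th=-i\omega h$ and, in corotating coordinates, $\partial_ts=-i\sigma s$. The extended form is axisymmetric and agrees with the original one on order $m$. Rotations act unitarily on the extended space. Let $\Pi_L$ be the orthogonal projector onto $l\le L$.

\subsection{Discreteness of the spectrum}

\begin{lemma}\label{l1}
(a) For $\omega_0\in\mathcal H$ there are a radius $R_2$ and an isomorphism $\sT$ of $\mathcal V$, commuting with all rotations, such that for $\omega$ near $\omega_0$
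\[
\Re B\big((\sT\Psi)^*,\Psi\big)\ge c\|\Psi\|_{\mathcal V}^2-C\int_{r<R_2}|\Psi|^2d^3x .
\]
(b) $\sB(i\gamma)$ is invertible for all large $\gamma$.

The same holds for the weak forms of $\Box_0,\Box_1,\Box_2$, also at $\omega=m\Omega$.
\end{lemma}

\emph{Proof.} Define $\sT_0$ by requiring that $\Psi'=(\sT_0\Psi)^*$ have $\bar h'^{\hat a\hat b}=-h^*_{\hat a\hat b}$ and $s'=-s^*$. This is a constant, invertible, rotation-invariant matrix. For the forms, take instead the matrix that makes their scalar product positive.

Since $w$ is algebraic, no term of $B$ contains derivatives of both $h$ and $s$. The terms with two derivatives of $h$, multiplied by $32\pi$, are
\begin{equation}\label{hpart}
\sqrt{-g}\sum_{\hat a,\hat b}\Big[g^{ij}\partial_ih^*\partial_jh+\omega^2g^{tt}|h|^2+i\omega g^{ti}(h^*\partial_ih-h\,\partial_ih^*)\Big],
\end{equation}
with the indices $\hat a\hat b$ of $h$ suppressed. By (A1), $g^{ij}$ is positive definite and $g^{tt}<0$. For $r>R_1$ on the contour, (A2) shows that the whole integrand is
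\begin{equation}\label{far}
e^{i\vartheta}\left(|\partial h|^2-\omega^2e^{2i\vartheta}|h|^2\right)+O\!\left(|r\,d\vartheta/dr|+r^{-1}\right)\left(|\partial h|^2+(1+|\omega|^2)|h|^2\right).
\end{equation}

Next consider the part of $\mathcal L_m$ that is quadratic in derivatives of $s$, in corotating coordinates. For $\partial_ts=0$ it equals $-\frac12\Lambda(\partial s,\partial s)$. For $\partial_as^b=n_av^b$, substitution in Eq.~(\ref{Lm}) gives
\[
\tfrac12(u^an_a)^2(\rho q^{bd}+P^{bd})v_bv_d-\tfrac12\Lambda^{abcd}n_av_bn_cv_d .
\]
Take $n=dt$. By (\ref{causal}) this is at least $-\frac12g^{tt}(\rho q^{bd}+P^{bd})v_bv_d$. So the coefficient of $(\partial_ts)^2$ is positive definite.

(a) Write $e^{i\vartheta_\infty}\omega_0=i|\omega_0|e^{i\beta}$ with $|\beta|<\pi/2$. Let $\chi(r)$ rise smoothly from 0 to 1 at radii so large that $\vartheta=\vartheta_\infty$ and the error in (\ref{far}) is negligible. Put $\sT=e^{i(\vartheta+\beta\chi)}\sT_0$. The real part of the gradient term in $h$ is then at least $c|\partial h|^2$ everywhere. Where $\chi=1$, the main term of (\ref{far}) has real part $\cos\beta\,(|\partial h|^2+|\omega_0|^2|h|^2)$. The gradient of $s$ is controlled by (\ref{garding}). All remaining terms are confined to a ball and are $O(|\Psi|^2+|\Psi||\partial\Psi|)$. Young's inequality gives (a) at $\omega_0$, and continuity gives it nearby.

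(b) Put $\omega=i\gamma$ and $\sT=e^{2i\vartheta}\sT_0$. The mixed term in (\ref{hpart}) is purely imaginary. So is the leading mixed term in $s$, because the test field carries $-\gamma$ where $s$ carries $\gamma$. The main term of (\ref{far}) has real part $\cos\vartheta\,(|\partial h|^2+\gamma^2|h|^2)$. Thus the two-derivative terms contribute at least
\[
c\int(|\partial\Psi|^2+\gamma^2|\Psi|^2)\,d^3x-C\int|s|^2d^3x .
\]
The rest is $O(\gamma|\Psi|^2+|\Psi||\partial\Psi|)$ and is absorbed for large $\gamma$. The Lax--Milgram lemma applies. $\square$

By Rellich's compactness theorem, part (a) means that locally
\begin{equation}\label{AK}
\sT^\dagger\sB(\omega)=\sA(\omega)+\sK ,
\end{equation}
with $\sA$ coercive and $\sK$ compact. So $\sB$ is a holomorphic Fredholm family of index zero. By (b) and the analytic Fredholm theorem, its inverse is meromorphic in $\mathcal H$. The same is true of the Hodge operators. Their coefficients of highest order are Lipschitz, so weak solutions with $L^2$ sources lie in $H^2$.

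\begin{lemma}\label{l2}
For each of these operators, and for sources supported in $r<R_0$:

(a) The solution in $r<R_0$ does not depend on the contour.

(b) A solution of the homogeneous equation, or of its transpose, that vanishes in $r<R_0$ vanishes identically.

(c) If no such source produces a pole at $\omega_0$ in $r<R_0$, the operator is invertible at $\omega_0$.
\end{lemma}

\emph{Proof.} (a) Replace $z$ by $re^{\eta\vartheta(r)}$. The operator is holomorphic in $\eta$. For $\omega=i\gamma$ with $\gamma$ large, Lemma~\ref{l1}(b) makes it invertible on the segment from $\eta=0$ to $\eta=i$, and hence near that segment. Small real $\eta$ is a change of radial coordinate which is the identity for $r<R_0$. The solution there is thus independent of $\eta$. Analytic continuation in $\omega$ gives (a).

(b) For $r\ge R_0$ the system is elliptic, and its coefficients are analytic between finitely many spheres. Holmgren's theorem carries the vanishing across each sphere, and analyticity of solutions carries it to the next.

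(c) The leading Laurent coefficient at a pole solves the homogeneous equation. By (b), a solution without a pole in $r<R_0$ therefore has no pole at all. So every source supported in $r<R_0$ lies in the range at $\omega_0$. Every solution of the transposed homogeneous equation then vanishes in $r<R_0$, and by (b) everywhere. The index is zero, so the operator is invertible. $\square$

Lemmas \ref{l1} and \ref{l2} prove part (a) of the theorem.

\subsection{Absence of gauge modes}

Let $Z$ be the discrete set on which $\Box_1:H^2\to L^2$ is not invertible.

\begin{lemma}\label{l3}
$Z$ contains no point $\omega_0$ with $\Im\omega_0\ge0$.
\end{lemma}

\emph{Proof.} \emph{Step 1: scalar field.} Let $j$ be supported in $r<R_0$. For $\Im\omega>0$ near $\omega_0$, away from poles, let $X$ solve $\Box_0X=j$ with $\vartheta=0$. Since $\partial_t$ is uniformly timelike and $\omega_0\ne0$, the Killing energy $E$ of $Xe^{-i\omega t}$ is equivalent to $\|X\|_{H^1}^2$. Conservation of energy gives $2(\Im\omega)E\le CE^{1/2}$, so that
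\begin{equation}\label{bound}
\|X(\omega)\|_{H^1}\le C/\Im\omega .
\end{equation}
By Lemma~\ref{l2}(a), the solution on the contour has no pole in $r<R_0$ if $\Im\omega_0>0$, and at most a simple pole if $\omega_0$ is real. In the latter case, $i\varepsilon X(\omega_0+i\varepsilon)$ converges weakly in $H^1$ along a sequence $\varepsilon\to0$. The limit solves the homogeneous equation and equals the residue in $r<R_0$. It vanishes by Lemma~\ref{l4} of the Appendix. By Lemma~\ref{l2}(c), $\Box_0$ is invertible at $\omega_0$.

\emph{Step 2: Maxwell field.} Let $b$ be a smooth two-form supported in $r<R_0$. Put $j=\delta b$, $A=\Box_1^{-1}j$ and $F=dA$. Away from poles, $\Box_0\delta A=\delta j=0$ implies $\delta A=0$. Hence
\begin{equation}\label{maxwell}
dF=0,\qquad\delta F=-j,\qquad\Box_2F=dj .
\end{equation}
For $\vartheta=0$ the Killing energy of the Maxwell field is equivalent to $\|F\|_{L^2}^2$, so $\|F\|_{L^2}\le C/\Im\omega$. The last equation in (\ref{maxwell}) is elliptic and improves this to (\ref{bound}) for $F$. As in Step 1, $F$ has no pole at $\omega_0$ in $r<R_0$. By Lemma~\ref{l2}(b) it has none on the contour.

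\emph{Step 3.} Let $\zeta'$ solve the transposed equation $\Box_1\zeta'=0$ at $\omega_0$. Then $\Box_0\delta\zeta'=0$, and Step 1 gives $\delta\zeta'=0$. So $F'=d\zeta'$ satisfies $\delta F'=0$. Let $\iota$ denote contraction with $\partial_t$. Cartan's formula gives $F=(i/\omega_0)\,d\iota F$. With $(\cdot,\cdot)$ the bilinear pairing of forms on the contour,
\[
(b,F')=(j,\zeta')=-(\delta F,\zeta')=-(F,F')=-\frac i{\omega_0}(\iota F,\delta F')=0 .
\]
Since $b$ is arbitrary, $F'=0$ in $r<R_0$, and by Lemma~\ref{l2}(b) everywhere. Cartan's formula now gives $\zeta'=dX'$ with $X'=\iota\zeta'/(i\omega_0)$. Then $\Box_0X'=-\delta\zeta'=0$, so $X'=0$ and $\zeta'=0$. The index is zero, so $\omega_0\notin Z$. $\square$

We can now prove part (b) of the theorem. Let $\omega\notin Z$ and $\sB\Psi+\sJ=0$. For $\zeta'\in H^2$ the field $\mathcal G\zeta'$ is an admissible test field. Equations (\ref{noether}) and (\ref{hodge}) give $(\Box_1\zeta',\mathcal C[\Psi])=0$. Since $\Box_1\zeta'$ ranges over all of $L^2$, we have $\mathcal C[\Psi]=0$. Then $B$ and $B_0$ agree on $\Psi$, which is Eq.~(\ref{einstein}).

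Conversely, let $\Psi\in\mathcal V$ solve Eq.~(\ref{einstein}). By Eq.~(\ref{hodge}), the field $\Psi+\mathcal G\zeta$ satisfies the gauge condition exactly when $\zeta=-\Box_1^{-1}\mathcal C[\Psi]$. By Eq.~(\ref{noether}) it then solves $\sB(\Psi+\mathcal G\zeta)+\sJ=0$.

\subsection{Truncation}

By compactness it suffices to work near one $\omega_0$. The truncated system is $\Pi_L(\sB\Psi_L+\sJ)=0$ with $\Psi_L=\Pi_L\Psi_L$. Since $\sT$ commutes with $\Pi_L$, Eq.~(\ref{AK}) turns this into
\[
(1+\sS_L\sK)\Psi_L=-\sS_L\sT^\dagger\sJ,\qquad\sS_L=(\Pi_L\sA\Pi_L)^{-1}\Pi_L .
\]
By coercivity, $\sS_L$ is uniformly bounded and tends strongly to $\sA^{-1}$. As $\sK$ is compact, $1+\sS_L\sK$ tends in norm to $\sA^{-1}\sT^\dagger\sB$, locally uniformly in $\omega$. Away from eigenfrequencies this gives unique solvability, with $\Psi_L$ bounded uniformly in $L$.

Near an eigenfrequency we use the theorem of Gohberg and Sigal \cite{gohberg}. It states that two holomorphic Fredholm families $F_0,F_1$ with $\|F_0^{-1}(F_1-F_0)\|<1$ on a circle have the same number of characteristic values inside it, counted with algebraic multiplicity. This gives the count in part (c).

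For the rates, let $\Psi_L$ be a truncated solution or a normalized truncated eigenfunction. Put $\mathcal R_L=\sB\Psi_L+\sJ$, so that $\Pi_L\mathcal R_L=0$. Choose $L_0$ so large that $\|(1-\Pi_{L_0})\sK\|$ is less than half the coercivity constant of $\sA$, and put $\Pi=\Pi_L-\Pi_{L_0}$. Then $\Pi\sB\Pi$ has an inverse on the range of $\Pi$ that is bounded uniformly in $L$.

Let $U$ represent a rotation $\sO$ near the identity, and put $\sB_\sO=U\sB U^{-1}$. This operator is obtained by rotating the coefficients. The interfaces are spheres, so it is smooth in $\sO$ in operator norm. Since $U$ commutes with the projectors, the truncated equation implies
\begin{equation}\label{rot}
\Pi U\Psi_L=-(\Pi\sB_\sO\Pi)^{-1}\Pi\left(U\sJ+\sB_\sO U\Pi_{L_0}\Psi_L\right).
\end{equation}
The operator $U\Pi_{L_0}$ involves finitely many irreducible representations and is analytic in $\sO$. By Eq.~(\ref{rot}), all derivatives of $U\Psi_L$ with respect to $\sO$ are bounded uniformly in $L$. The same follows for $U\mathcal R_L=\sB_\sO U\Psi_L+U\sJ$.

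The Casimir operator ${\sf L}^2$ of the rotations equals $l(l+1)$ on degree $l$, and $\mathcal R_L$ contains only degrees above $L$. Hence
\begin{equation}\label{residual}
\|\mathcal R_L\|\le L^{-2n}\|{\sf L}^{2n}\mathcal R_L\|\le C_nL^{-2n}.
\end{equation}
In the analytic case, Eq.~(\ref{rot}) extends to a fixed neighbourhood of complex rotations. Cauchy's estimates give $C_n\le C^{2n+1}(2n)!$. Taking $n$ to be a small multiple of $L$ gives $\|\mathcal R_L\|=O(e^{-cL})$.

Away from eigenfrequencies, $\Psi_L-\Psi=\sB^{-1}\mathcal R_L$. If $\sB^{-1}$ has a pole of order $\nu$ at $\omega_0$, a truncated eigenfrequency $\omega_L$ near $\omega_0$ satisfies $|\omega_L-\omega_0|^\nu\le C\|\mathcal R_L\|$. Finally, $\sB(\omega_0)$ has closed range. The distance of $\Psi_L$ from its kernel is thus at most $C(|\omega_L-\omega_0|+\|\mathcal R_L\|)$. This proves part (c) and completes the proof of the theorem.

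\subsection{Anelastic and viscous layers}

For the material (\ref{iso}), replace $\mu$ in $\Sigma^{ab}$ by
\begin{equation}
\mu(\sigma)=\mu_0+\mu_1\frac y{1+y},\qquad y=-i\sigma t_r/N .
\end{equation}
The relaxation time $t_r>0$ and the moduli $\mu_0,\mu_1\ge0$ have the symmetry and regularity of the ground state. We assume $\kappa>0$, $\mu_0+\mu_1>0$, and (A3) for the unrelaxed modulus $\mu_0+\mu_1$. A layer with $\mu_0=0$ is a Maxwell fluid of viscosity $\mu_1t_r$, with no slip at its boundaries.

\emph{The theorem remains true for such bodies if the ray $\sigma\in-i[0,\infty)$ is removed from $\mathcal H$.} Indeed, the change in $B$ involves only the part of $\Delta_{ab}$ orthogonal to $u$. This is gauge invariant, so Eq.~(\ref{noether}) persists.

Put $\alpha=\arg(-i\sigma)\in(-\pi,\pi)$. The arguments of $\kappa$ and $\mu(\sigma)$ lie between $0$ and $\alpha$, so both have positive real part after multiplication by $e^{-i\alpha/2}$. Include this phase in $s'$. Equation (\ref{isoL}) then gives Lemma~\ref{l1}(a) and the invertibility of ${\bf a}$. Lemma~\ref{l1}(b) persists because $\mu(\sigma)\to\mu_0+\mu_1$ uniformly as $\gamma\to\infty$. The cut domain is connected, and the rest of the proof is unchanged.

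\section{Conclusion}

We have obtained the GSH equations and junction conditions for the rotating ground state that was left open in Ref.~\cite{xu05}, and we have done so in exact general relativity. At undamped and growing frequencies other than $0$ and $m\Omega$, the solutions of these equations are exactly the physical perturbations, one for each gauge class. Their truncations converge rapidly and leave no false modes. The frequencies covered include those of forced nutation ($m=1$, $0<|\omega|\ll\Omega$) and of wobble ($m=1$, $0<|\sigma|\ll\Omega$).

The result has limits. Secular precession ($\omega=0$) and deformations that are static in the rotating frame ($\omega=m\Omega$) are excluded, and our constants are not claimed to be uniform near these frequencies. Inviscid fluid layers and ergoregions are not covered. At the damped frequencies in $Z$, gauge modes may occur. For a spherical body the system is larger than necessary, and since the gauges differ we have not compared its 1PN terms one by one with those of Ref.~\cite{xu05}. No numerical computation has been made.

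\appendix*
\section{Absence of square-integrable waves}

The following proof adapts Kato's method \cite{kato} to the systems used above.

\begin{lemma}\label{l4}
Let $\omega\ne0$ be real and $\vartheta=0$. If $X\in H^1(\mathbb R^3)$ solves $\Box_0X=0$ or $\Box_2X=0$, then $X=0$.
\end{lemma}

\emph{Proof.} By (A2), the column of tetrad components satisfies, for large $r$,
\[
|g^{ij}\partial_i\partial_jX-\omega^2g^{tt}X|\le Cr^{-2}(|X|+|\partial X|).
\]
Put $v=rX$ and $D=g^{rj}\partial_j/g^{rr}$, so that $Dr=1$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ now be the Hermitian product and norm on the unit sphere. Dividing by $g^{rr}$ gives
\[
D^2v+\mathcal Av+Qv=O(r^{-2})(|v|+|\partial v|),
\]
where $Q=\omega^2+O(r^{-1})$ and $\partial Q=O(r^{-2})$. The symmetric tangential operator $\mathcal A$ is defined by the form $a(v,v)=-(v,\mathcal Av)$ with coefficients $(g^{ij}-g^{ir}g^{jr}/g^{rr})/g^{rr}$. The field $D-\partial_r$ is tangential and of size $O(r^{-1})$. Writing a prime for $d/dr$ and $a(v)=a(v,v)$, we therefore have
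\begin{align*}
(\|v\|^2)'&=2\Re(v,Dv)+O(r^{-2})\|v\|^2,\\
a(v)'&=2\Re a(v,Dv)-\left(2/r+O(r^{-2})\right)a(v).
\end{align*}

Let $f=\lambda r^{3/5}$ and $W=e^fv$. Take either $\lambda=\varepsilon=0$, or $\lambda\ge1$ and $\varepsilon=1$. Define
\[
E_\lambda=\|DW\|^2-a(W)+\big(W,(Q+f'^2-\varepsilon r^{-3/4})W\big).
\]
The equation for $v$ becomes
\[
D^2W-2f'DW+(\mathcal A+Q+f'^2-f'')W=O(r^{-2})\big(|\partial W|+(1+f')|W|\big).
\]
Using it together with $rf''=-\frac25f'$, we find
\begin{align*}
(rE_\lambda)'={}&(1+4rf')\|DW\|^2+a(W)+\left(\omega^2+\tfrac15f'^2-\tfrac14\varepsilon r^{-3/4}\right)\|W\|^2\\
&-\left(\tfrac45f'+2\varepsilon r^{1/4}\right)\Re(DW,W)\\
&+O(r^{-1})\left[\|DW\|^2+a(W)+(1+f'^2)\|W\|^2\right].
\end{align*}
For $\lambda=0$ the cross term is absent. For $\lambda\ge1$ it is bounded by
\[
\left(\tfrac1{10}f'^2+\tfrac12\omega^2\right)\|W\|^2+\left(\tfrac85+2\omega^{-2}r^{1/2}\right)\|DW\|^2,
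\]
while $rf'\ge\frac35r^{3/5}$. So $rE_\lambda$ is nondecreasing for $r\ge r_0$, with $r_0$ independent of $\lambda$.

Since $X\in H^1$, the function $E_0$ is integrable. Monotonicity of $rE_0$ then forces $E_0\le0$ for $r\ge r_0$. For $\lambda\ge1$,
\begin{equation}\label{last}
e^{-2f}E_\lambda=E_0+2f'\Re(v,Dv)+(2f'^2-r^{-3/4})\|v\|^2 .
\end{equation}
Suppose that $v\ne0$ on some sphere $r_1\ge r_0$. For large $\lambda$ we have $E_\lambda(r_1)>0$, and hence $E_\lambda>0$ for all $r\ge r_1$. But $\|v\|^2$ is integrable, so $(\|v\|^2)'\le0$ at arbitrarily large radii. There the right side of Eq.~(\ref{last}) is not positive, because $f'^2=O(r^{-4/5})$. This contradiction shows that $X=0$ for $r\ge r_0$.

In each layer, $|g^{ij}\partial_i\partial_jX|\le C(|X|+|\partial X|)$ with $g^{ij}$ smooth and positive definite. By Aronszajn's theorem \cite{aron}, a solution of such a system of inequalities that vanishes on an open set vanishes on the whole connected domain. Since $X\in H^2_{\rm loc}$, the theorem can be applied across an interface by extending $g^{ij}$ smoothly from the inner side. Proceeding inwards gives $X=0$. $\square$

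\end{document}
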